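\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\langle Y\rangle}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\begin{document}
\title{\bf Zero Dissipation Limit to Curved MHD Contact Discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

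\begin{abstract}
We study three-dimensional compressible magnetohydrodynamics (MHD) with viscosity, resistivity, and heat conductivity of order $\eps$. We prove that every sufficiently weak, piecewise smooth contact discontinuity of ideal MHD is the limit, as $\eps\to0$, of a stable family of classical solutions. The interface may be curved and the flow may be large. Neither surface tension nor the Rayleigh--Taylor sign condition is used. If there is no heat conduction, the discontinuity may have any strength. The rate of convergence in $L^2$ is $\eps^{1/4}$, and it is optimal. The main step is a linear stability estimate for the transition layer with a growth rate independent of $\eps$. It rests on a trace inequality along the magnetic field lines which remains valid when the field is no longer frozen into the fluid.
\end{abstract}

\section{Introduction}

The motion of a compressible conducting fluid in $\Omega:=\R\times\mathbb T^2$ is governed by
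\begin{subequations}\label{MHD}
\begin{align}
&\p_t\rho+\nabla\cdot(\rho v)=0,\\
&\rho(\p_t+v\cdot\nabla)v+\nabla q-H\cdot\nabla H=\eps\nabla\cdot\mathbb S,\\
&\p_tH-\nabla\times(v\times H)=-\eps\nabla\times(\zeta\nabla\times H),\qquad\nabla\cdot H=0,\\
&\rho\theta(\p_t+v\cdot\nabla)S=R:=\eps\nabla\cdot(\kappa\nabla\theta)+\eps\,\mathbb S:\nabla v+\eps\zeta|\nabla\times H|^2 .
\end{align}
\end{subequations}
Here $\rho,v,H,p,\theta,S$ are the density, velocity, magnetic field, pressure, temperature, and entropy. The total pressure is $q=p+\frac12|H|^2$, and the viscous stress is $\mathbb S=\mu(\nabla v+\nabla v^\top)+\lambda(\nabla\cdot v)I$. The parameter $\eps$ measures the size of all dissipative effects. Ideal MHD, the case $\eps=0$, admits \emph{contact discontinuities}. These are surfaces that move with the fluid and are crossed by the magnetic field. The quantities $p,v,H$ are continuous across them, while $S$ and $\rho$ jump.

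The local existence of such waves is by now understood. {\sc Morando--Trakhinin--Trebeschi} \cite{MTT15,MTT18} obtained it in two dimensions under the Rayleigh--Taylor sign condition. {\sc Trakhinin--Wang} \cite{TW} treated three dimensions, with surface tension in place of that condition. {\sc Wang--Xin} \cite{WX} then showed, for polytropic gases, that the transversal field alone is enough. Their argument uses in an essential way that the field is frozen into the fluid. Their solutions are limits of viscous \emph{non-resistive} two-phase flows in which the interface remains sharp.

This leaves open whether the discontinuity is physically admissible, that is, whether it is approached by solutions of \eqref{MHD}. In a real plasma the interface is a layer of width $\sqrt\eps$. This is exactly the scale at which resistivity lets the fluid slip across the field lines, so it is not evident that the field still prevents the Rayleigh--Taylor instability.

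For shocks, the corresponding question was answered by {\sc Goodman--Xin} \cite{GX} in one dimension, and by {\sc Gu\`es--M\'etivier--Williams--Zumbrun} \cite{GMWZ1,GMWZ2} for curved fronts under a spectral condition. For contact discontinuities of gas dynamics, see {\sc Ma} \cite{Ma} and {\sc Vasseur--Wang} \cite{VW} in one dimension. The multidimensional limits of {\sc Kang--Vasseur--Wang} \cite{KVW} and {\sc Faile--Lacroix-Violet--Vasseur} \cite{FLV} concern waves at rest in a uniform pressure, and the long-time results \cite{HLWX,LL} concern planar waves. Such interfaces are not accelerated, so the Rayleigh--Taylor mechanism is absent. Characteristic internal layers for semilinear systems were treated by {\sc Sueur} \cite{Sueur}, and the vanishing viscosity limit at a wall crossed by a magnetic field by {\sc Cui--Li--Xie} \cite{CLX}. We know of no earlier justification of the limit $\eps\to0$ in \eqref{MHD} for a curved, accelerated contact discontinuity.

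The purpose of this paper is to give such a justification. It covers weak discontinuities when all dissipative effects are present, and discontinuities of any strength when $\kappa\equiv0$.

As in \cite{GX,GMWZ1}, we combine an accurate approximate solution with a stability estimate. The difficulty lies in the estimate. In the layer $\nabla S$ has size $\eps^{-1/2}$, and the usual energy method allows growth like $\exp(Ct/\sqrt\eps)$. We split off the part of the entropy perturbation that is generated by this large gradient. It solves a scalar parabolic equation, and we measure it in the parabolic energy space with half a time derivative. It acts back, to leading order, only on $p$ and $v$. The derivatives of these two unknowns \emph{along the field} are time derivatives plus dissipative terms. This gives control of their traces in precisely the dual space, uniformly in $\eps$. The resulting inequality, Lemma \ref{lem:trace}, replaces the trace estimate for the flow map in \cite{WX}.

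The paper is organized as follows. The main result is stated in \S\ref{sec:main}. Approximate solutions are constructed in \S\ref{sec:app}. Section \ref{sec:lin} contains the uniform linear estimate, and \S\ref{sec:non} completes the proof.

\section{Nonlinear Problem and Main Result}\label{sec:main}

\subsection{Contact Discontinuities}

The fluid is described by a smooth enthalpy $\fh(p,S)$ on $(0,\infty)\times\R$ with
\[
1/\rho=\fh_p>0,\qquad\theta=\fh_S>0,\qquad\fh_{pp}<0<\fh_{SS}.
\]
These are the usual conditions of thermodynamic stability, and they hold for polytropic gases. The coefficients $\mu,\lambda,\zeta,\kappa$ are smooth functions of $(p,S)$ with $\mu>0$, $2\mu+3\lambda\ge0$, and $\zeta>0$. We write $U=(p,v,H,S)$ and $x'=(x_2,x_3)$.

\begin{definition}
A \emph{contact discontinuity of class $(m,M)$} on $[0,T]$ consists of an interface $\Sigma(t)=\{x_1=\varphi(t,x')\}$ and a solution $\mathring U$ of \eqref{MHD} with $\eps=0$ in $\Omega^\pm(t)=\{x_1\gtrless\varphi(t,x')\}$ such that
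\begin{equation}\label{RH}
[\mathring p]=0,\quad[\mathring v]=[\mathring H]=0,\quad\p_t\varphi=\mathring v\cdot N_\varphi,\quad|\mathring H\cdot N_\varphi|\ge1/M\qquad\text{on }\Sigma(t).
\end{equation}
Here $[\,\cdot\,]$ is the jump and $N_\varphi=(1,-\nabla_{x'}\varphi)$. We require that $\varphi$, and $\mathring U$ on each closed side, have $C^m$ norms at most $M$. We also require that $\mathring p\ge1/M$ and that $\mathring U$ be constant for $x_1\ge M$ and for $x_1\le-M$. The \emph{strength} of the discontinuity is $\fj:=\sup|[\mathring S]|$.
\end{definition}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
There are integers $m$ and $K$ such that for all $M,T>0$ one can find $\fj_0,\eps_0,C>0$ with the following property. Let $\mathring U$ be a contact discontinuity of class $(m,M)$ on $[0,T]$. Suppose that either
\[
\text{\rm(a)}\ \ \kappa>0\ \text{ and }\ \fj\le\fj_0,\qquad\text{or}\qquad\text{\rm(b)}\ \ \kappa\equiv0 .
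\]
Then for each $\eps\in(0,\eps_0]$ there is $\bar U^\eps\in C^8([0,T]\times\Omega)$, with $\nabla\cdot\bar H^\eps=0$ and $\bar U^\eps=\mathring U$ for $|x_1|\ge C$, such that for all initial data satisfying
\[
\nabla\cdot H_0=0,\qquad\|U_0-\bar U^\eps(0)\|_{H^5(\Omega)}\le\eps^K,
\]
the system \eqref{MHD} has a unique solution $U^\eps\in\bar U^\eps+C([0,T];H^5(\Omega))$. This solution satisfies $\|(U^\eps-\bar U^\eps)(t)\|_{H^4}\le\eps$ and, everywhere in $[0,T]\times\Omega$,
\begin{gather}
|(p^\eps,v^\eps,H^\eps)-(\mathring p,\mathring v,\mathring H)|\le C\sqrt\eps,\qquad
|S^\eps-\mathring S|\le C\sqrt\eps+C\exp\Big(-\frac{|x_1-\varphi|}{C\sqrt\eps}\Big),\label{rate}\\
|\nabla(p^\eps,v^\eps,H^\eps)|+\sqrt\eps\,|\nabla S^\eps|\le C.\label{grad}
\end{gather}
\end{theorem}

\begin{remark}
It follows that $\|(U^\eps-\mathring U)(t)\|_{L^r}\le C\eps^{1/(2r)}$ for $2\le r<\infty$. If $\fj>0$, this rate is attained at every time. Indeed, by \eqref{grad}, $S^\eps$ needs a distance of order $\sqrt\eps$ to pass from one side of the jump to the other.
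\end{remark}

\begin{remark}
In case (a) only the jump of the entropy is small. The numbers $M$ and $T$ are arbitrary, and the jump of the normal derivative of the pressure may have either sign. For polytropic gases, solutions to which the theorem applies are furnished by \cite[Theorem 2.1]{WX} and finite speed of propagation. The existence time and the bounds there do not deteriorate as $\fj\to0$.
\end{remark}

\begin{remark}
The data are prepared, in the sense that they contain the layer. We do not know whether the smallness in (a) can be removed. It is used only to control the expansion caused by heat exchange between neighbouring flux tubes. A coupling of this kind drives thermoacoustic oscillations \cite{Rott}, so some restriction may be necessary.
\end{remark}

\subsection{Notation}

Set $\delta:=\sqrt\eps$, which is always taken sufficiently small. The constants implied by $\lesssim$ depend only on $M$, $T$, and the constitutive functions. In $\delta^{-C}$ the exponent is an absolute constant. We fix $\chi\in C_0^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$.

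We use labels $y=(y_1,y')\in\Omega$ and identify functions of $x$ and of $y$ through a map $x=X(t,y)$. The symbol $\nabla$ is always the gradient in $x$, whereas $\nabla_y=(\p_1,\p_2,\p_3)$. Put $\Sigma:=\{y_1=0\}$, $Y:=y_1/\delta$, and $\Y:=(1+Y^2)^{1/2}$. The symbol $\cO$ stands for any scalar or matrix function of $(t,y)$ whose derivatives $\p_t^i\p_{y'}^\alpha(\delta\p_1)^j$ are bounded uniformly in $\delta$, and also for the class of such functions.

We argue as if $\mathring U$ were $C^\infty$ on each side. The proof has finitely many steps, each using finitely many derivatives, and this determines $m$.

\section{Approximate Solutions}\label{sec:app}

\subsection{Lagrangian Formulation}

Changing the sign of $H$ if necessary, we assume $\mathring H\cdot N_\varphi>0$ on $\Sigma(t)$. At $t=0$ consider, on each side, the vector field $\chi_0\mathring H/\mathring\rho+(1-\chi_0)e_1$. The cut-off $\chi_0$ equals one near $\Sigma(0)$ and is supported where $\mathring H\cdot N_\varphi\ge1/(2M)$. This field is uniformly transversal to all translates of $\Sigma(0)$ in $x_1$. Let $\mathring X(0,y)$ be its flow at time $y_1$, starting from $(\varphi(0,y'),y')$, and extend $\mathring X$ by $\p_t\mathring X=\mathring v(t,\mathring X)$. Then $\mathring X(t)$ is continuous, and it maps each closed half-space $\{\pm y_1\ge0\}$ diffeomorphically onto the closure of $\Omega^\pm(t)$.

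For any map $X$ write
\[
F=\nabla_yX,\qquad J=\det F,\qquad N=(\cof F)e_1=\p_2X\times\p_3X .
\]
The ideal equations show that $\varrho:=\mathring\rho\mathring J$, $\mathring B:=\mathring J\mathring F^{-1}\mathring H$, and $\mathring S$ are independent of $t$, and that $\nabla_y\cdot\mathring B=0$. Near $\Sigma$ we have $\p_1\mathring X=\mathring H/\mathring\rho$ at $t=0$. Hence $\mathring B=\varrho e_1$ and $\p_1\varrho=0$ there. So, for some $\ell>0$,
\begin{equation}\label{collar}
\varrho=b(y'),\qquad\mathring B=b(y')e_1\qquad\text{for }|y_1|\le\ell,
\end{equation}
where $b=\mathring H\cdot N_\varphi|_{\Sigma(0)}\ge1/M$. In particular, $\varrho$ and $\mathring B$ are smooth across $\Sigma$.

We look for solutions of \eqref{MHD} of the form
\begin{equation}\label{ansatz}
\rho=\varrho/J,\qquad v=\p_tX,\qquad H=FB/J,\qquad B=\mathring B+\eps\nabla_y\times A .
\end{equation}
The continuity equation and $\nabla\cdot H=0$ then hold identically. The other equations follow from
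\begin{subequations}\label{Lag}
\begin{align}
&\varrho\,\p_t^2X=\nabla_y\cdot(P+\eps\,\mathbb S\cof F),\qquad P:=H\otimes B-q\cof F,\label{Laga}\\
&\p_tA=-\zeta F^\top(\nabla\times H),\label{Lagb}\\
&\varrho\theta\,\p_tS=\eps\nabla_y\cdot(\kappa JF^{-1}F^{-\top}\nabla_y\theta)+\eps J(\mathbb S:\nabla v+\zeta|\nabla\times H|^2).\label{Lagc}
\end{align}
\end{subequations}
Let $\Pi:=Pe_1=B_1H-qN$ be the traction. Since $H\cdot N=B_1$, we can solve for $\p_1X$ wherever $B_1\ne0$:
\begin{equation}\label{invert}
\begin{gathered}
q=\frac{B_1^2-\Pi\cdot N}{|N|^2},\qquad H=\frac{\Pi+qN}{B_1},\qquad p=q-\tfrac12|H|^2,\\
\p_1X=\Gamma:=B_1^{-1}\big(\varrho\,\fh_p(p,S)H-B_2\p_2X-B_3\p_3X\big).
\end{gathered}
\end{equation}
For fixed $\p_2X,\p_3X,B,S$, the maps $\p_1X\mapsto\Pi$ and $\Pi\mapsto\Gamma$ are inverse to each other. Note that $p$ and $H$ depend only on $\Pi$, $N$, and $B_1$.

\subsection{The Linearized Ideal Problem}

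Let $P'[\xi]$ be the derivative of $P$ at $\mathring X$ in the direction $\xi$, with $B=\mathring B$ and $S=\mathring S$ fixed. ``Piecewise smooth'' means smooth on each closed half-space for $0\le t\le T$.

\begin{lemma}\label{lem:outer}
Let $f$ be piecewise smooth and vanish for large $|y_1|$. Let $g_1,g_2$ be smooth on $[0,T]\times\Sigma$. Then there is a piecewise smooth $\xi$, vanishing for large $|y_1|$, such that
\begin{equation}\label{outer}
\varrho\,\p_t^2\xi=\nabla_y\cdot P'[\xi]+f\quad\text{for }y_1\ne0,\qquad[\xi]=g_1,\quad[P'[\xi]e_1]=g_2\quad\text{on }\Sigma .
\end{equation}
\end{lemma}

\begin{proof}
We drop the rings. By \eqref{invert}, the coefficient of $\p_1\xi$ in $P'[\xi]e_1$ is invertible near $\Sigma$. It is also the coefficient of $\p_1^2\xi$ in the equation. We can therefore choose the one-sided normal derivatives of a function on $\Sigma$ recursively, so that it satisfies the jump conditions exactly and the equation to infinite order at $\Sigma$. After subtracting such a function (Borel's lemma), we may assume that $g_1=g_2=0$ and that $f$ vanishes to infinite order on $\Sigma$.

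We symmetrize the problem by using polyconvexity, as in \cite{Qin}, and a variant of the good unknown of {\sc Alinhac} \cite{Ali}. Put $\mathsf L\xi:=(B\cdot\nabla_y\xi,\,J\nabla\cdot\xi)$. The pair $(H,-q)$ is the gradient of
\[
(w,J)\mapsto\varrho\,e(J/\varrho,S)+|w|^2/(2J)\qquad\text{at }w=FB,
\]
where $e$ is the internal energy. The Hessian $\mathsf G$ of this function is positive definite, and the variations of $H$ and $q$ are $(H',-q')=\mathsf G\mathsf L\xi$. The variation of $\cof F$ is $(\nabla\cdot\xi-\nabla\xi^\top)\cof F$, and it is divergence free. Therefore
\begin{equation}\label{divP}
\nabla_y\cdot P'[\xi]=B\cdot\nabla_yH'-J\nabla(q'-\xi\cdot\nabla q)-J(\nabla\cdot\xi)\nabla q-J(\nabla^2q)\xi .
\end{equation}
Let $\chi_\ell:=\chi(2y_1/\ell)$ and
\[
\pi:=q'-\xi\cdot\nabla q,\qquad Z:=H'-\chi_\ell b^{-1}(\xi\cdot\nabla q)N .
\]
Then $bZ-\pi N=bH'-q'N$ on both sides of $\Sigma$. If $[\xi]=0$, the second jump condition thus reads $[bZ-\pi N]=0$.

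Since $v$ is continuous, $[\nabla v]$ has the form $w\otimes N$. The induction equation and \eqref{RH} give $[\nabla v]H=[\nabla\cdot v]H$, so $bw=[\nabla\cdot v]H$. Hence the matrix
\[
\mathsf R:=\nabla v-\chi_\ell b^{-1}(\nabla\cdot v)\,H\otimes N
\]
is continuous across $\Sigma$. For every $\xi$,
\begin{equation}\label{commute}
\p_t\mathsf L\xi=\mathsf L(\p_t\xi-\mathsf R\xi)+\mathsf M_1\mathsf L\xi+\mathsf M_2\xi
\end{equation}
with piecewise smooth matrices $\mathsf M_i$. Indeed, the only term of $[\p_t,\mathsf L]\xi$ that is not a multiple of $\mathsf L\xi$ is $-J\operatorname{tr}(\nabla v\nabla\xi)$. The same term occurs in $-J\nabla\cdot((\nabla v)\xi)$. Moreover, $J\nabla\cdot(\phi H)=B\cdot\nabla_y\phi$ for scalar $\phi$, so the second part of $\mathsf R$ contributes only multiples of $\xi$ and $\mathsf L\xi$.

Now treat $u=\p_t\xi-\mathsf R\xi$ and $z=\mathsf L\xi$ as independent unknowns, and define $(Z,\pi)$ through $(H',-q')=\mathsf Gz$. By \eqref{divP} and \eqref{commute}, the problem becomes
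\begin{gather*}
\p_t\xi=u+\mathsf R\xi,\qquad\varrho\,\p_tu=B\cdot\nabla_yZ-J\nabla\pi+\cdots+f,\qquad\mathsf G^{-1}\p_t(Z,-\pi)=\mathsf Lu+\cdots,\\
[u]=0,\qquad[bZ-\pi N]=0,
\end{gather*}
where the dots are of order zero in $(\xi,u,Z,\pi)$. This system is symmetric hyperbolic, and its boundary form is a multiple of $[u\cdot(bZ-\pi N)]$. Fold the half-spaces onto each other and use $bZ-\pi N$ instead of $Z$ near $\Sigma$. The boundary matrix is then constant, with six positive and six negative eigenvalues, and the six boundary conditions are maximal conservative.

We apply the theorem of {\sc Secchi} \cite{Sec}: a linear symmetric hyperbolic system with smooth coefficients, a boundary matrix of constant rank, and maximal nonnegative boundary conditions has a smooth solution for smooth data that are compatible to all orders. Zero initial data are compatible because $f$ is flat on $\Sigma$. The solution has bounded support by finite speed of propagation. Finally, $\p_t(z-\mathsf L\xi)=\mathsf M_1(z-\mathsf L\xi)$ by \eqref{commute}, and $\p_t[\xi]=\mathsf R[\xi]$. Thus $z=\mathsf L\xi$ and $[\xi]=0$, so $\xi$ solves \eqref{outer}.
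\end{proof}

\subsection{Matched Expansions}

A \emph{matched series} $f$ consists of a formal outer series $\sum_{j\ge0}\delta^jf_j(t,y)$ with piecewise smooth terms and a formal inner series $\sum_{j\ge0}\delta^j\hat f_j(t,y',Y)$ with smooth terms. As $Y\to\pm\infty$, the difference between $\hat f_j$ and its \emph{tail}
\begin{equation}\label{tail}
\sum_{i=0}^j\frac{Y^i}{i!}\,\p_1^if_{j-i}(t,\pm0,y')
\end{equation}
must decay rapidly with all derivatives. In other words, the tails form the Taylor expansion of the outer series under $y_1=\delta Y$. Matched series are therefore preserved by smooth functions and by $\p_t,\p_2,\p_3,\delta\p_1$, where $\delta\p_1$ acts on the inner series as $\p_Y$. They can be divided by $\delta$ if both leading terms vanish. In particular, $\p_1f$ is matched if $\hat f_0$ is independent of $Y$.

The \emph{realization} of $f$ at order $n$ is the smooth function
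\[
f^{[n]}:=\chi(y_1/\sqrt\delta)\sum_{j\le n}\delta^j\hat f_j(t,y',y_1/\delta)+\big(1-\chi(y_1/\sqrt\delta)\big)\sum_{j\le n}\delta^jf_j(t,y).
\]
We have $\delta^j\hat f_j=O(\delta^{j/2})$ for $|y_1|\le2\sqrt\delta$. By Taylor's formula the two sums differ by $O(\delta^{(n+1)/2})$ for $\sqrt\delta\le|y_1|\le2\sqrt\delta$. The same bounds hold after applying $\p_t,\p_{y'},\delta\p_1$. Consequently, if the $f_j$ have bounded derivatives:
\begin{itemize}
\item[(M1)] $f^{[n]}-f_0=\chi(y_1/\sqrt\delta)\,(\hat f_0-f_0|_{y_1=\pm0})+O(\delta)$, and $f^{[n]}\in\cO$ if $f_0$ is bounded;
\item[(M2)] realization commutes with each of the operations above up to an error in $\delta^{n/2-1}\cO$.
\end{itemize}

\begin{proposition}\label{pro:app}
Fix an integer $k\ge1$ and assume $\kappa>0$ or $\kappa\equiv0$. For small $\delta$ there are diffeomorphisms $X(t)$ of $\Omega$ and a smooth function $\bar U$, equal to $\mathring U$ for large $|x_1|$, with $\p_tX=\bar v$ and the following properties.
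\begin{itemize}
\item[\rm(i)] $F$, $F^{-1}$, $\bar U$, $1/\bar p$, and $\nabla(\bar p,\bar v,\bar H)$ belong to $\cO$.
\item[\rm(ii)] $\nabla\bar S=\delta^{-1}\varpi+\cO$. Here
$|\varpi|_*:=\max_{i\le1,\,|\alpha|\le2}\sup\Y^2|\p_t^i(\delta\nabla_y)^\alpha\varpi|$
is bounded, and it tends to zero with $\fj$, uniformly for fixed $M$ and $T$.
\item[\rm(iii)] $\bar H\cdot\nabla=J^{-1}b\,\p_1+\delta\,\cO\cdot\nabla_y$ for $|y_1|\le\ell$.
\item[\rm(iv)] The continuity equation and $\nabla\cdot\bar H=0$ hold exactly. The other equations of \eqref{MHD} hold up to a residual in $\delta^{k+5}\cO$ with bounded support.
\item[\rm(v)] $\bar U$ satisfies \eqref{rate} and \eqref{grad}.
\end{itemize}
\end{proposition}

\begin{proof}
We construct matched series $X,\Pi,S,A$ that solve \eqref{Lag} formally. Near $\Sigma$ we write \eqref{Laga} as
\begin{equation}\label{spatial}
\p_1X=\Gamma,\qquad\p_1\Pi=\varrho\,\p_t^2X-\p_2(Pe_2)-\p_3(Pe_3)-\eps\nabla_y\cdot(\mathbb S\cof F).
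\end{equation}
In \eqref{spatial}, \eqref{Lagb}, and \eqref{Lagc} we substitute $F=(\Gamma,\p_2X,\p_3X)$, $\nabla v=(\p_tF)F^{-1}$, and \eqref{invert}. We compute $\p_1H$ by the chain rule from \eqref{spatial} and $\p_1B_1=-\p_2B_2-\p_3B_3$. All right-hand sides are then matched series. Their coefficients of order $j$ involve only the terms of $X,\Pi,S$ of index at most $j$ and the terms of $A$ of index less than $j$.

\smallskip\noindent\textbf{1. The leading terms.}
The outer terms $X_0,\Pi_0,S_0$ are those of the ideal solution. By \eqref{RH}, $X_0$ and $\Pi_0$ are continuous, and we let $\hat X_0,\hat\Pi_0$ be their traces on $\Sigma$. By \eqref{invert}, $\hat p_0$ and $\hat H_0$ are the traces of $\mathring p$ and $\mathring H$, so they are independent of $Y$. The leading inner part of \eqref{Lagc} is the following equation for $\mathcal S:=\hat S_0$:
\begin{equation}\label{profile}
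b\theta\,\p_t\mathcal S=\p_Y\big(b^{-1}\kappa\rho\,\theta_S|\mathring N|^2\p_Y\mathcal S\big),\qquad\mathcal S|_{t=0}=S^-+[\mathring S]\,\psi(Y).
\end{equation}
The coefficients are evaluated at $(\hat p_0,\mathcal S)$, and $S^\pm(y')$ are the traces of $\mathring S$. The function $\psi$ is smooth and monotone, with $\psi=0$ for $Y\le-1$ and $\psi=1$ for $Y\ge1$.

If $\kappa\equiv0$, then $\mathcal S$ is independent of $t$. If $\kappa>0$, the maximum principle keeps $\mathcal S$ between $S^-$ and $S^+$. In terms of $\fh(\hat p_0,\mathcal S)$, \eqref{profile} is a uniformly parabolic equation in divergence form in one space variable. It has a solution on $[0,T]$ with bounded derivatives \cite[Chapter V, \S8]{LSU}. The derivatives in $y'$ solve linear equations and are bounded too. Comparison with $Ce^{Ct\mp Y}$ gives $|\mathcal S-S^\pm|\lesssim e^{\mp Y}$. By interpolation, all derivatives of $\mathcal S-S^\pm$ decay exponentially as $Y\to\pm\infty$. Since $|\mathcal S-S^-|\le\fj$, interpolation also shows that $\Y^2\p_Y\mathcal S$ and its derivatives tend to zero uniformly as $\fj\to0$.

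Both leading terms of $A$ are obtained by integrating \eqref{Lagb} from zero initial data.

\smallskip\noindent\textbf{2. The terms of index $j\ge1$.}
Suppose that all terms of lower index are known. Since $\p_tS_0=0$, the outer equation \eqref{Lagc} expresses $\p_tS_j$ through known terms. We integrate it from zero data.

The inner equations \eqref{spatial} of order $j-1$ prescribe $\p_Y\hat X_j$ and $\p_Y\hat\Pi_j$. The outer equations hold at all lower orders. Hence the prescribed functions have as tails the $Y$-derivatives of \eqref{tail}, and these involve only the known terms with $i\ge1$. Any primitive, minus these terms, has limits as $Y\to\pm\infty$. Matching is thus possible exactly when $[X_j]$ and $[\Pi_j]$ equal the differences of these limits. Now $\Pi_j=P'[X_j]e_1$ up to known terms, and the outer equation \eqref{Laga} of order $j$ has the form \eqref{outer}. So Lemma \ref{lem:outer} provides $X_j$ and $\Pi_j$, and matching fixes $\hat X_j$ and $\hat\Pi_j$.

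The inner equation \eqref{Lagc} of order $j$ is the linearization of \eqref{profile}, with unknown $\hat S_j$ and a known source. The required tails solve it modulo rapidly decaying terms, because the outer equation holds up to order $j$. Subtract a smooth function with these tails. There remains a linear equation with bounded coefficients and a rapidly decaying source. It is uniformly parabolic in $Y$ if $\kappa>0$, and an ordinary differential equation in $t$ if $\kappa\equiv0$. Its solution with zero data decays rapidly, and this defines $\hat S_j$. Finally, $A_j$ and $\hat A_j$ are found by integrating \eqref{Lagb} from zero data. All outer correctors vanish for large $|y_1|$.

\smallskip\noindent\textbf{3. Realization.}
Define $\bar U$ by \eqref{ansatz} from $X^{[n]},A^{[n]},S^{[n]}$, with $n$ large. The leading inner term of $J$ is $b\,\fh_p(\hat p_0,\mathcal S)>0$. Thus $X=X^{[n]}$ is a local diffeomorphism which agrees with $\mathring X$ for large $|y_1|$, and hence a diffeomorphism. Property (iv) follows from (M2). So does (i), because the leading inner terms of $p,v,H$ are independent of $Y$.

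The series $\delta\p_1S$ has leading outer term $0$ and leading inner term $\p_Y\mathcal S$. This gives (ii) with $\varpi=(\p_Y\mathcal S)F^{-\top}e_1$. Property (iii) follows from $\bar H\cdot\nabla=J^{-1}B\cdot\nabla_y$, $B=\mathring B+\delta\cO$, and \eqref{collar}.

By (M1), $X-\mathring X=O(\delta)$. At equal labels, $(\bar p,\bar v,\bar H)$ differs from $(\mathring p,\mathring v,\mathring H)$ by $O(\delta)$, and $\bar S$ differs from $\mathring S$ by $O(\delta+e^{-|Y|})$. The functions $\mathring p,\mathring v,\mathring H$ are Lipschitz, and $\mathring S$ is Lipschitz on each side. Together with (i) and (ii), this proves (v).
\end{proof}

\section{Uniform Estimate for the Linearized Problem}\label{sec:lin}

\subsection{Linearization}

Put $a:=-\fh_{pp}/\fh_p>0$ and $\beta:=\theta_p/\theta$. The continuity equation can be replaced by
\[
a(\p_t+v\cdot\nabla)p+\nabla\cdot v=\beta R .
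\]
Using $\nabla\cdot H=0$, we write the induction equation as
\[
(\p_t+v\cdot\nabla)H+H\nabla\cdot v-H\cdot\nabla v=\eps\zeta\Delta H-\eps\nabla\zeta\times(\nabla\times H).
\]
The system then takes the form $\p_tU=\mathfrak F(U)$, and we define
\[
\mathbb L:=A_0(\bar U)\big(\p_t-\mathfrak F'(\bar U)\big),\qquad A_0:=\operatorname{diag}(a,\rho I,I,\rho\theta).
\]
In this section $W=(p,v,H,S)$ is the perturbation, and $a,\beta,\rho,\theta,\mu,\dots$ are evaluated at $\bar U$. Let $D$ be the material derivative along $\bar v$. In the variables $(t,y)$ it is simply $\p_t$. By Proposition \ref{pro:app}, the equation $\mathbb LW=f$ reads
\begin{subequations}\label{lin}
\begin{align}
&aDp+\nabla\cdot v=\beta R[W]+\cO W+f_1,\label{lina}\\
&\rho Dv+\nabla(p+\bar H\cdot H)-\bar H\cdot\nabla H-\eps\mu\Delta v-\eps(\mu+\lambda)\nabla(\nabla\cdot v)\nonumber\\
&\hspace{45mm}=\cO W+\cO\,\delta\nabla v+\delta\,\cO\,\delta\nabla W+f_2,\label{linb}\\
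&DH+\bar H\nabla\cdot v-\bar H\cdot\nabla v-\eps\zeta\Delta H=\cO(v,H,\delta\nabla H)+\delta\,\cO(W,\delta\nabla W)+f_3,\label{linc}\\
&\rho\theta(DS+\delta^{-1}\varpi\cdot v)=R[W]+\cO W+f_4.\label{lind}
\end{align}
\end{subequations}
Here $\cO(\dots)$ is a linear combination of the listed quantities with coefficients in $\cO$. The linearization of $R$ is
\[
R[W]=\begin{cases}\eps\kappa\Delta(\theta_pp+\theta_SS)+\cO(W,\delta\nabla W)&\text{in case (a)},\\ \cO W+\delta\,\cO\,\delta\nabla(v,H)&\text{in case (b)}.\end{cases}
\]
Two features of \eqref{lin} are essential. The only large coefficient is $\delta^{-1}\varpi$. Also, $S$ enters \eqref{linc} only with a factor $\delta$.

\begin{theorem}\label{thm:lin}
Assume {\rm(a)} with $\fj_0$ small, or {\rm(b)}. Let $0<t_1\le T$ and $W\in C([0,t_1];H^5)\cap C^1([0,t_1];H^3)$ with $W(0)=0$. Then
\[
\|W\|_{L^2(0,t_1;H^1)}\lesssim\delta^{-2}\|\mathbb LW\|_{L^2(0,t_1;H^1)}.
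\]
\end{theorem}

We extend $X$ and the coefficients of \eqref{lin} to $t\in\R$ by freezing them, as functions of $y$, for $t\le0$ and for $t\ge T$. We keep $D=\p_t$ in the variables $(t,y)$. From now on $\cO$ involves at most one time derivative. Time derivatives of coefficients will need only spatial regularity.

Let $\|\cdot\|$ and $\|\cdot\|_1$ be the norms of $L^2(\R\times\Omega)$ and $L^2(\R;H^1)$. It does not matter whether they are computed in $x$ or in $y$. We shall first prove that there is $\gamma_0\ge1$, independent of $\delta$, such that
\begin{equation}\label{apriori}
\|e^{-\gamma t}W\|_1\lesssim\delta^{-2}\|e^{-\gamma t}\mathbb LW\|_1\qquad\text{for all }\gamma\ge\gamma_0,
\end{equation}
whenever $W\in L^\infty(\R;H^5)\cap W^{1,\infty}(\R;H^3)$ has compact support in time. All implied constants are independent of $\gamma$.

\subsection{Three Lemmas}

For $\gamma\ge1$ put $\fD u:=(\gamma^{1/2}u,\delta\nabla_yu)$. Define Hilbert spaces $\cX$ and $\cX_0$ by
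\[
\|u\|_{\cX}^2:=\|\fD u\|^2+\big\||\p_t|^{1/2}u\big\|^2,\qquad\|u\|_{\cX_0}^2:=\gamma\|u\|^2+\big\||\p_t|^{1/2}u\big\|^2 .
\]
Their duals are taken with respect to $\mathrm dt\,\mathrm dy$. By interpolation, multiplication by $c$ is bounded on all four spaces, with norm $\lesssim\sup(|c|+|\p_tc|+|\delta\nabla_yc|)$. Also $\|\fD u\|_{\cX'}\lesssim\|u\|$. The size of a function in the layer will be measured by
\[
\cN(u):=\delta^{-1/2}\|\Y^{-1}\fD u\|_{\cX'},\qquad\cN_0(u):=\delta^{-1/2}\|\Y^{-1}u\|_{\cX_0'}.
\]

\begin{lemma}[Trace inequality]\label{lem:trace}
Suppose that
\[
\p_1u=(\p_t+\gamma)h+h_0+\delta\sum_{j=1}^3\p_jh_j+g\qquad\text{for }|y_1|<\ell .
\]
Then
\[
\cN(u)+\gamma^{1/2}\cN_0(u)\lesssim\|\fD(u,h)\|+\|(h_0,h_1,h_2,h_3)\|+\delta^{1/2}\|\Y g\|.
\]
\end{lemma}

\begin{proof}
On the support of $1-\chi_\ell$ we have $\Y^{-1}\lesssim\delta$, so $(1-\chi_\ell)u$ is harmless. The function $\chi_\ell u$ satisfies an equation of the same form everywhere. We may thus assume that the equation holds in $\R\times\Omega$.

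Take the Fourier transform in $(t,y')$, with dual variables $(\tau,\eta)$, and set
\[
\Lambda_1:=\gamma+\delta^2|\eta|^2,\qquad\Lambda_2:=\Lambda_1+|\tau| .
\]
All the norms are diagonal in $(\tau,\eta)$, so we fix a mode. Write $|\cdot|$ for the norm of $L^2(\R_{y_1})$, and $\mathcal R$ for the contribution of this mode to the right-hand side. The norm of $w$ in $\cX'$ is at most $\Lambda_2^{-1/2}|w|$, and that of $\delta\p_1w$ is at most $|w|$. Since $\gamma/(\gamma+|\tau|)\le\Lambda_1/\Lambda_2$, it suffices to bound by $\mathcal R$ the two quantities
\[
I_1:=\delta^{-1/2}(\Lambda_1/\Lambda_2)^{1/2}|\Y^{-1}u|,\qquad I_2:=\delta^{1/2}\|\Y^{-1}\p_1u\|_{\cX'}.
\]
If $\Lambda_2\ge\delta^{-1}$, then $I_1+I_2\le\Lambda_1^{1/2}|u|+|\delta\p_1u|$, as required.

Let $\Lambda_2\le\delta^{-1}$, and put $\tilde u:=u-\delta h_1$. Then $\p_1\tilde u=\tilde g+g$ with
\[
\tilde g=(i\tau+\gamma)h+h_0+i\delta\eta\cdot(h_2,h_3),\qquad\Lambda_1^{1/2}\Lambda_2^{-1}|\tilde g|\lesssim\mathcal R .
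\]
Averaging over intervals of length $1/\Lambda_2$ gives
\[
\sup_{y_1}|\tilde u(y_1)|\le\Lambda_2^{1/2}|\tilde u|+\Lambda_2^{-1/2}|\tilde g|+\|g\|_{L^1(\R)}.
\]
We have $\|g\|_{L^1}\lesssim\delta^{1/2}|\Y g|$ and $\delta\Lambda_1^{1/2}\le1$. Hence $(\Lambda_1/\Lambda_2)^{1/2}\sup_{y_1}|\tilde u(y_1)|\lesssim\mathcal R$. Since $|\Y^{-1}|=(\pi\delta)^{1/2}$, we obtain $I_1\lesssim\mathcal R+\delta^{1/2}|h_1|\lesssim\mathcal R$.

Finally, $\p_1u=\tilde g+g+\delta\p_1h_1$ and $\delta^{1/2}\le\Lambda_2^{-1/2}$. Therefore
\[
I_2\lesssim\Lambda_2^{-1}|\tilde g|+\delta^{1/2}|g|+\delta^{1/2}|h_1|\lesssim\mathcal R .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:par}
Let $\mathcal P=\p_t+\gamma-\delta^2\sum_{i,j}\p_id_{ij}\p_j+\cO+\cO\,\delta\nabla_y$, where $(d_{ij})\in\cO$ is uniformly positive definite. For large $\gamma$ the operator $\mathcal P:\cX\to\cX'$ is invertible, and $\sigma=\mathcal P^{-1}g$ satisfies
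\[
\|\Y\fD\sigma\|_{\cX}\lesssim\|\Y\fD g\|_{\cX'},\qquad\|\fD^3\sigma\|\lesssim\|\fD g\|.
\]
\end{lemma}

\begin{proof}
We use the device of {\sc Kaplan} \cite{Kap}. Let $\mathcal H$ be the Fourier multiplier $i\operatorname{sgn}\tau$. Then $\langle\p_t\sigma,\sigma\rangle=0$ and $\langle\p_t\sigma,\mathcal H\sigma\rangle=\||\p_t|^{1/2}\sigma\|^2$. The terms of lower order contribute $O(\gamma^{-1/2}\|\fD\sigma\|^2)$. Hence
\[
\langle\mathcal P\sigma,(1+c\mathcal H)\sigma\rangle\gtrsim\|\sigma\|_{\cX}^2
\]
for a small $c>0$ and large $\gamma$. The Lax--Milgram theorem gives a uniformly bounded inverse.

The operator $\Y\mathcal P\Y^{-1}$ has the same form as $\mathcal P$. The commutator $[\delta\p_j,\mathcal P]\sigma$ has the form $\cO\fD\sigma+\delta\nabla_y\cdot(\cO\fD\sigma)$. Its norm in $\cX'$ is $\lesssim\gamma^{-1/2}\|\fD\sigma\|_{\cX}$, also with the weight $\Y$, and so it can be absorbed. One commutation gives the first estimate. Two commutations give $\|\fD^2\sigma\|_{\cX}\lesssim\|\fD^2g\|_{\cX'}\lesssim\|\fD g\|$.
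\end{proof}

The third lemma is a form of the density estimate of {\sc Matsumura--Nishida} \cite{MN}. It is stated in the variables $(t,x)$, with norms in $L^2(\Omega)$.

\begin{lemma}\label{lem:den}
Let $u,c,\mu_1,\mu_2$ be bounded, and let $c$ and $\nu:=\mu_1+\mu_2$ be bounded below by a positive constant. Assume that $\nabla(u,\mu_1,\nu)$ and $\p_t\nu$ are $O(\delta^{-1})$. If
\[
(\p_t+u\cdot\nabla)r+\nabla\cdot v=g_0,\qquad(\p_t+u\cdot\nabla)v+c\nabla r-\eps\mu_1\Delta v-\eps\mu_2\nabla(\nabla\cdot v)=g_1,
\]
then $\mathcal E(r,v):=\int_\Omega(\frac\nu2|\eps\nabla r|^2+\eps v\cdot\nabla r)\,\mathrm dx$ satisfies, for some $c_0>0$,
\[
\ddt\mathcal E+c_0\|\delta\nabla r\|_{L^2}^2\lesssim\|\delta\nabla v\|_{L^2}^2+\delta^2\|(g_0,\eps\nabla g_0,g_1)\|_{L^2}^2 .
\]
Moreover, $\mathcal E\ge c_0\|\eps\nabla r\|_{L^2}^2-C\|v\|_{L^2}^2$.
\end{lemma}

\begin{proof}
Multiply the second equation by $\eps\nabla r$ and integrate. First,
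\[
\eps\int\p_tv\cdot\nabla r=\ddt\,\eps\int v\cdot\nabla r+\eps\int(\nabla\cdot v)\,\p_tr,\qquad|\p_tr|\lesssim|\nabla r|+|\nabla v|+|g_0| .
\]
Next, write the viscous term as $\eps\mu_1\nabla\times\nabla\times v-\eps\nu\nabla(\nabla\cdot v)$. After an integration by parts, the first part contributes $O(\delta\|\delta\nabla v\|_{L^2}\|\delta\nabla r\|_{L^2})$. By the equation for $r$, the second part contributes
\[
\ddt\int\frac\nu2|\eps\nabla r|^2+O\big(\delta\|\delta\nabla r\|_{L^2}^2\big)-\eps^2\int\nu\nabla g_0\cdot\nabla r .
\]
The term $\eps\int c|\nabla r|^2$ is coercive, and Cauchy's inequality concludes the proof.
\end{proof}

\subsection{The Heat-Conducting Case}\label{sec:a}

We prove \eqref{apriori} in case (a). Replace $(W,f)$ by $e^{-\gamma t}(W,f)$, so that $D$ becomes $D+\gamma$ in \eqref{lin}.

\smallskip\noindent\textbf{1. The singular part of the entropy.}
Let $\sigma$ solve
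\begin{equation}\label{sigma}
\rho\theta\big((D+\gamma)\sigma+\delta^{-1}\varpi\cdot v\big)=R[(0,0,0,\sigma)]+\cO\sigma,
\end{equation}
where the last term is the entropy part of $\cO W$ in \eqref{lind}. Since $\kappa\theta_S>0$, this is an equation $\mathcal P\sigma=-\delta^{-1}\varpi\cdot v$ as in Lemma \ref{lem:par}. Thus
\begin{equation}\label{Q}
Q:=\delta^{1/2}\|\Y\fD\sigma\|_{\cX}\lesssim|\varpi|_*\,\cN(v),\qquad\delta\|\fD^3\sigma\|\lesssim\|\fD v\|.
\end{equation}
Put $s:=S-\sigma$, $V:=(p,v,H,s)$, and $E:=\|\fD V\|$. Then $V$ solves \eqref{lin} \emph{without} the term $\delta^{-1}\varpi\cdot v$, and with $f$ replaced by $f+(G_1,G_2,G_3,0)$, where
\begin{equation}\label{G}
G_1=\delta\nabla_y\cdot(\cO\fD\sigma)+\cO\fD\sigma,\qquad G_2=\cO\fD\sigma,\qquad G_3=\delta\,\cO\fD\sigma .
\end{equation}

\smallskip\noindent\textbf{2. The energy estimate.}
Multiply the four equations for $V$ by $p$, $v$, $H$, and $\theta_Ss/\theta$, and integrate with respect to $\mathrm dt\,\mathrm dx$. The first-order terms containing $\nabla\cdot v$, $\nabla(p+\bar H\cdot H)$, and $\bar H\cdot\nabla$ cancel. The two terms containing $R[V]$ add up to $\int R[V]\vartheta/\theta$, where $\vartheta:=\theta_pp+\theta_Ss$. Up to terms of lower order this equals $-\int\kappa|\delta\nabla\vartheta|^2/\theta$. All terms of lower order are bounded by $\|V\|E\le\gamma^{-1/2}E^2$.

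We integrate by parts once in $G_1$ and use the duality between $\cX$ and $\cX'$. This gives
\[
\Big|\int G_1p\Big|\lesssim Q\,\cN(p),\qquad\Big|\int G_2\cdot v\Big|\lesssim Q\,\cN(v),\qquad\Big|\int G_3\cdot H\Big|\lesssim\delta^{1/2}QE .
\]
Hence
\begin{equation}\label{energy}
\gamma\|V\|^2+\|\delta\nabla(v,H,\vartheta)\|^2\lesssim\gamma^{-1/2}E^2+Q\big(\cN(p)+\cN(v)+E\big)+\|f\|E .
\end{equation}

\smallskip\noindent\textbf{3. The pressure gradient.}
Put $r:=ap-\rho\theta_ps$. Subtracting $\beta$ times \eqref{lind} from \eqref{lina} eliminates $R[V]$ and yields
\begin{equation}\label{req}
(D+\gamma)r+\nabla\cdot v=g_0:=\cO V+G_1+f_1-\beta f_4 .
\end{equation}
We have $p=(a+\rho\theta_p^2/\theta_S)^{-1}r+\cO\vartheta$. So \eqref{linb}, divided by $\rho$, is the second equation of Lemma \ref{lem:den}. By \eqref{Q} and \eqref{G}, the sources satisfy
\[
\delta\|(g_0,\eps\nabla g_0,g_1)\|\lesssim\|V\|+\|\delta\nabla(H,\vartheta)\|+\|\fD v\|+\delta E+\|f\|_1 .
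\]
Apply the lemma to $e^{\gamma t}(r,v)$, multiply by $e^{-2\gamma t}$, and integrate in time. The resulting term $2\gamma\int\mathcal E\,\mathrm dt$ is bounded below by $-C\gamma\|v\|^2$. We thus control $\|\delta\nabla r\|$. Since $(p,s)=\cO(r,\vartheta)$, it follows that
\begin{equation}\label{full}
E\lesssim\gamma^{1/2}\|V\|+\|\delta\nabla(v,H,\vartheta)\|+\|f\|_1 .
\end{equation}

\smallskip\noindent\textbf{4. The traces of $p$ and $v$.}
Eliminate $\nabla\cdot v$ from \eqref{linc} by means of \eqref{lina}. Also take the scalar product of \eqref{linb} with $\bar H$, and note that
\[
\bar H\cdot\big(\nabla(\bar H\cdot H)-\bar H\cdot\nabla H\big)=\cO H .
\]
With $G:=(G_1,G_2,G_3)$ we obtain
\[
\bar H\cdot\nabla(v,p)=(\p_t+\gamma)(\cO V)+\cO\fD V+\delta\nabla_y\cdot(\cO\fD V)+\cO(f,G).
\]
By Proposition \ref{pro:app}(iii), $\p_1(v,p)$ has the same form for $|y_1|<\ell$. This is where the transversality of the field is used. By \eqref{G} we have $\delta^{1/2}\|\Y G\|\lesssim Q$. Lemma \ref{lem:trace} therefore gives
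\begin{equation}\label{traces}
\cN(p)+\cN(v)\lesssim E+Q+\|f\|.
\end{equation}

\smallskip\noindent\textbf{5. Conclusion.}
If $|\varpi|_*$ is small, then \eqref{Q} and \eqref{traces} imply $Q\lesssim|\varpi|_*(E+\|f\|)$. Inserting this into \eqref{energy} and using \eqref{full}, we find
\[
E^2\lesssim(\gamma^{-1/2}+|\varpi|_*)E^2+\|f\|_1E+\|f\|_1^2 .
\]
Choose $\gamma_0$ large and, using Proposition \ref{pro:app}(ii), $\fj_0$ small. Then $E+Q\lesssim\|f\|_1$. Hence $\|W\|_1\lesssim\delta^{-1}(E+\|\fD\sigma\|)\lesssim\delta^{-3/2}\|f\|_1$, which proves \eqref{apriori}.

\subsection{The Case without Heat Conduction}

We prove \eqref{apriori} in case (b), where $|\varpi|_*$ is only bounded. Define $\sigma$, $V$, and $E$ as before. Now \eqref{sigma} reads $(\p_t+\gamma)\sigma=\cO\sigma-\delta^{-1}\varpi\cdot v$. The operator $(\p_t+\gamma)^{-1}$ is uniformly bounded from $\cX_0'$ to $\cX_0$, and it has norm $\gamma^{-1}$ on $L^2$. For large $\gamma$ it follows that
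\begin{equation}\label{Q0}
Q_0:=\delta^{1/2}\|\Y\sigma\|_{\cX_0}\lesssim\cN_0(v),\qquad\delta\|\fD\sigma\|\lesssim\gamma^{-1}E .
\end{equation}
The sources are now $G=(\cO\sigma,\cO\sigma,0)+G'$, where $G'=\delta\,\cO\fD\sigma$ satisfies $\|G'\|\lesssim\gamma^{-1}E$. Step 4 of \S\ref{sec:a}, with $G'$ included in $h_0$, gives
\[
\gamma^{1/2}\big(\cN_0(p)+\cN_0(v)\big)\lesssim E+Q_0+\|f\| .
\]
By \eqref{Q0}, we obtain $Q_0+\cN_0(p)+\cN_0(v)\lesssim\gamma^{-1/2}(E+\|f\|)$ for large $\gamma$. The contribution of $\cO\sigma$ to the energy identity is at most $CQ_0(\cN_0(p)+\cN_0(v))$. So Step 2 yields
\begin{equation}\label{energy0}
\gamma\|V\|^2+\|\delta\nabla(v,H)\|^2\lesssim\gamma^{-1/2}E^2+\|f\|E+\|f\|^2 .
\end{equation}

It remains to estimate $\delta\nabla(p,s)$. In the variables $(t,x)$, regard \eqref{linb}, divided by $\rho$, and \eqref{linc} as parabolic equations for $(v,H)$. Their sources, which include all first-order terms, have norm $\lesssim\delta^{-1}(E+\|f\|)$. Multiplication by $-\eps\Delta(v,H)$ gives $\delta\|\eps\nabla^2(v,H)\|\lesssim E+\|f\|$. Now apply $\delta\nabla_y$ to
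\[
(\p_t+\gamma)s=\cO V+\delta\,\cO\,\delta\nabla(v,H)+\cO f_4 .
\]
This gives $\|\delta\nabla s\|\lesssim\gamma^{-1}(E+\|f\|_1)$. Finally, repeat Step 3 with $p=r/a+\cO s$, using \eqref{Q0} to bound the terms in $\sigma$. We obtain \eqref{full} with $s$ in place of $\vartheta$. Together with \eqref{energy0}, this gives $E\lesssim\|f\|_1$ for large $\gamma$. By \eqref{Q0}, $\|W\|_1\lesssim\delta^{-2}\|f\|_1$, and \eqref{apriori} follows.

\subsection{Proof of Theorem \ref{thm:lin}}

Extend $W$ by zero for $t<0$ and by the solution of $\mathbb LW=0$ for $t>t_1$. For fixed $\delta$ this solution exists in $H^5$ and grows at most exponentially. Indeed, with $ap-\rho\theta_pS$ as one of the unknowns, \eqref{lin} is a standard coupled system of transport and parabolic equations. Thus $\|e^{-\gamma t}W\|_1<\infty$ for some $\gamma\ge\gamma_0$, which may depend on $\delta$.

For a Lipschitz function $\omega(t)$ we have $\mathbb L(\omega W)=\omega\mathbb LW+\omega'A_0W$. Using cut-offs in time, we see that \eqref{apriori} holds whenever both of its sides are finite. Apply it with the weight $\gamma':=\max\{\gamma_0,\gamma-c\}$ to $\omega_nW$, where $\omega_n:=\min\{1,e^{-c(t-n)}\}$. Since $|\omega_n'|\le c\,\omega_n$, the term $\omega_n'A_0W$ can be absorbed if $c=c(\delta)>0$ is small. Letting $n\to\infty$ shows that $\|e^{-\gamma't}W\|_1<\infty$. After finitely many steps we reach $\gamma_0$. Then \eqref{apriori} with $\gamma=\gamma_0$ gives the theorem, because $\mathbb LW$ is supported in $[0,t_1]$ and $\gamma_0$ is independent of $\delta$. \qed

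\section{Nonlinear Stability of the Layer}\label{sec:non}

Let $\bar U$ be given by Proposition \ref{pro:app} with $k=2K$, where $K$ will be fixed below. Its residual is $O(\delta^{2K})$ in $H^5$. The derivatives of $\bar U$ of order $j$ are $O(\delta^{-j})$ whatever the value of $K$, so the exponents $C$ below do not depend on $K$.

By the local theory of symmetric hyperbolic--parabolic systems \cite{Kaw}, the data of Theorem \ref{thm:main} generate a unique solution $U=\bar U+W$, with $W$ continuous in time with values in $H^5$. It can be continued as long as $\|W\|_{H^4}$ stays small. In this section all derivatives are taken in $(t,x)$.

\subsection{Estimate of the Higher Derivatives}

\begin{lemma}\label{lem:high}
If $\|W(t)\|_{H^4}\le\delta^5$ on $[0,t_1]$, then
\[
\sup_{[0,t_1]}\|W\|_{H^4}\lesssim\delta^{-C}\big(\|W\|_{L^2(0,t_1;L^2)}+\delta^{2K}\big).
\]
\end{lemma}

\begin{proof}
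By assumption, $U$ takes values in a fixed compact set of states, and its first derivatives are $O(\delta^{-1})$. Its velocity $u$ and its magnetic field have bounded gradients. Put $r:=\log\rho-\log\bar\rho$ and $v:=u-\bar v$. Then
\begin{equation}\label{rnon}
(\p_t+u\cdot\nabla)r+\nabla\cdot v=-v\cdot\nabla\log\bar\rho .
\end{equation}
Let $\mathcal L$ denote any quantity bounded by $\delta^{-C}(\|W\|_{H^4}^2+\delta^{4K})$. We use the Moser-type product and commutator inequalities without comment.

\smallskip\noindent\textbf{Case (a).}
Let $w$ be the perturbation of the velocity, magnetic field, and temperature. The $H^4$ norms of $(r,w)$ and $W$ are equivalent up to factors $\delta^{-C}$. The function $w$ solves a parabolic system whose principal part is of size $\eps$. Its source depends only on $(r,w)$, their first derivatives, and the residual. Estimating the source in $H^3$, we get
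\begin{equation}\label{wnon}
\ddt\|w\|_{H^4}^2+c\eps\|w\|_{H^5}^2\lesssim\mathcal L .
\end{equation}
Apply $\p^\alpha$, $|\alpha|=4$, to \eqref{rnon} and to the equation for $v$. We use Lemma \ref{lem:den} with $c=\p p/\p\rho>0$, the derivative being taken at fixed temperature. Derivatives of $r$ of order five occur in the sources in only two places. They occur in $\nabla g_0$ with the bounded coefficient $\nabla u$. They occur in $g_1$ with a coefficient $O(\eps)$, through the dependence of the viscosities on $\rho$. Both contributions are absorbed. So $\mathcal E_4:=\sum_{|\alpha|=4}\mathcal E(\p^\alpha r,\p^\alpha v)$ satisfies
\begin{equation}\label{Enon}
\ddt\mathcal E_4+c\eps\|\nabla^5r\|_{L^2}^2\lesssim\delta^{-C}\|w\|_{H^5}^2+\mathcal L .
\end{equation}
Add to this the bound $\ddt\|r\|_{L^2}^2\lesssim\mathcal L$ and $\delta^{-C}$ times \eqref{wnon}, with $C$ large. We obtain a functional $\mathcal G$, equivalent to $\|r\|_{H^5}^2+\|w\|_{H^4}^2$ up to powers of $\delta$, such that
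\[
\ddt\mathcal G+c\eps\|\nabla^5(r,w)\|_{L^2}^2\lesssim\mathcal L .
\]
By interpolation, the right-hand side is at most $\frac{c\eps}2\|\nabla^5(r,w)\|_{L^2}^2+\delta^{-C}(\|W\|_{L^2}^2+\delta^{4K})$. Integration in time gives the claim.

\smallskip\noindent\textbf{Case (b).}
Let $w$ be the perturbation of the velocity and magnetic field, and let $z:=S-\bar S$. The estimate \eqref{wnon} is unchanged. The estimate \eqref{Enon} holds with the additional term $\eps\|\nabla^5z\|_{L^2}^2$ on the right, where now $\p p/\p\rho$ is taken at fixed entropy. Differentiate five times the parabolic equations for $w$ and the transport equation for $z$. Since the gradients of the velocity and magnetic field are bounded, we find
\begin{align}
\eps\ddt\|\nabla^5w\|_{L^2}^2+c\eps^2\|\nabla^6w\|_{L^2}^2&\lesssim\|\nabla^5(r,z)\|_{L^2}^2+\delta^{-C}\|w\|_{H^5}^2+\mathcal L,\label{w5}\\
\ddt\|\nabla^5z\|_{L^2}^2&\lesssim\|\nabla^5(r,z)\|_{L^2}^2+\eps^2\|\nabla^6w\|_{L^2}^2+\delta^{-C}\|w\|_{H^5}^2+\mathcal L.\label{z5}
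\end{align}
Add to \eqref{z5} successively larger multiples of \eqref{w5}, of $\eps^{-1}$ times \eqref{Enon}, and of $\delta^{-C}$ times \eqref{wnon}. Add also $\ddt\|(r,z)\|_{L^2}^2\lesssim\mathcal L$. We obtain a functional $\mathcal G\ge\|\nabla^5z\|_{L^2}^2$, equivalent to $\|W\|_{H^5}^2$ up to powers of $\delta$, such that
\[
\ddt\mathcal G+c\|\nabla^5(r,w)\|_{L^2}^2\lesssim\|\nabla^5z\|_{L^2}^2+\mathcal L .
\]
Interpolation now yields $\ddt\mathcal G\lesssim\mathcal G+\delta^{-C}(\|W\|_{L^2}^2+\delta^{4K})$. The coefficient of $\mathcal G$ is independent of $\delta$, so Gr\"onwall's inequality gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose that $\mathcal M:=\sup_{[0,t_1]}\|W\|_{H^4}\le\delta^5$. We have
\[
\mathbb LW=A_0(\bar U)\Big\{\mathfrak F(\bar U+W)-\mathfrak F(\bar U)-\mathfrak F'(\bar U)W-\big(\p_t\bar U-\mathfrak F(\bar U)\big)\Big\}.
\]
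Since $\mathfrak F$ is a differential operator of second order, $\|\mathbb LW\|_{H^1}\lesssim\delta^{-C}(\mathcal M^2+\delta^{2K})$. Apply Theorem \ref{thm:lin} to $W-W(0)$, recalling that $\|W(0)\|_{H^5}\le\delta^{2K}$, and then apply Lemma \ref{lem:high}. This gives an absolute exponent $C_0\ge3$ such that, for small $\delta$,
\[
\mathcal M\le\delta^{-C_0}\big(\mathcal M^2+\delta^{2K}\big).
\]
Fix $K\ge C_0+2$. This determines the order of the expansion, and with it $m$ and $\fj_0$.

If $\mathcal M\le\delta^{C_0+2}$, the last inequality gives the strictly better bound $\mathcal M\le2\delta^{C_0+4}$. By continuity, the solution exists on $[0,T]$ and satisfies $\|W(t)\|_{H^4}\le\delta^5\le\eps$. Since $H^4(\Omega)\subset W^{1,\infty}(\Omega)$, the estimates \eqref{rate} and \eqref{grad} follow from Proposition \ref{pro:app}(v). \qed

\end{document}
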